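\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{On the equations of arithmetic differential groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a basis theorem for groups defined by arithmetic differential
equations: a flat commutative Hopf algebra which is finitely generated as a
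$\delta$-ring, with respect to finitely many primes, is finitely presented.
Neither the flatness nor the finiteness of the set of primes can be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

Take a group of integral or $p$-adic matrices and write down all the
polynomial relations between their entries and the iterated Fermat quotients
of these entries. Do finitely many of the relations imply the others? The
Fermat quotient $\delta_p(a)=(\varphi_p(a)-a^p)/p$ attached to a lift
$\varphi_p$ of the Frobenius is the basic operation of Joyal's $\delta$-rings
\cite{Joyal}. It plays the role of a derivation in Buium's arithmetic
differential equations \cite{Buium}, and it underlies the geometry of Witt
vectors \cite{Borger} and the theory of prisms \cite{BS}. We are thus asking
for a Hilbert basis theorem for groups in this arithmetic setting.

The classical models are the Ritt--Raudenbush theorem in differential algebra
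\cite{Ritt} and its counterpart in difference algebra \cite{Cohn}. They
provide finitely many equations only up to a radical or a perfect closure, and
actual finite generation is false in general. Groups behave better. Kitchens
and Schmidt obtained a descending chain condition for compact group shifts
\cite{KS}. Wibmer proved that the ideal of an affine difference algebraic
group over a field is finitely generated as a difference ideal \cite{Wibmer},
and McGrath extended this to several commuting endomorphisms \cite{McGrath}.
These last two results answer our question once $p$ is inverted. We know of no
earlier general result which does so integrally.

We work over $\Z$, over the Witt vectors of a perfect field, or more generally
over a ring $R$ as in Section~\ref{sec:lifts}, and we allow commuting
Frobenius lifts at all primes of a finite set $S$.

\medskip
\noindent{\bf Theorem~\ref{thm:basis}.}
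{\it Let $H$ be a flat Hopf $\delta$-algebra and let $B\to H$ be a surjection
from a finitely generated $\delta$-algebra. Then its kernel is finitely
generated as a $\delta$-ideal.}
\medskip

No radical, saturation or completion is taken. The opening question has
therefore a positive answer (Corollary~\ref{cor:points}). We also deduce that
the torsion in the arithmetic jet algebra of an affine group scheme of finite
type is finitely generated, and that flat normal $\delta$-subgroups are
kernels of representations (Corollaries~\ref{cor:jets}
and~\ref{cor:chevalley}).

Three things separate this situation from the difference case. The algebra $H$
need not be finitely generated as a difference algebra, since
$\varphi_p$ may well be the identity on an algebra of infinite type. The
operator $\delta_p$ does not descend to $H/pH$, so that one cannot argue fibre
by fibre. Finally, the literal analogue of Wibmer's theorem is false.

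\medskip
\noindent{\bf Theorem~\ref{thm:sharp}.}
{\it There is a flat Hopf $\delta$-algebra on one generator over $\Z_{(p)}$
with a strictly increasing infinite chain of Hopf $\delta$-ideals. If $S$ is
infinite, there is a flat Hopf $\delta$-algebra on one generator over $\Z$
which is not finitely presented.}
\medskip

To prove Theorem~\ref{thm:basis} we pass to indecomposable elements, where the
$\delta_p$ become semilinear and generate a Noetherian ring. What is lost on
the way is a first Andr\'e--Quillen homology group. Castellana, Crespo and
Scherer use this technique for Hopf algebras over the Steenrod algebra
\cite[Section~2]{CCS}. Here flatness forces the group to vanish, and we obtain
the following description of the equations of high order.

\medskip
\noindent{\bf Proposition~\ref{prop:idempotent}.}
{\it For $n$ large, the ideal of equations of order $\le n+1$ is generated,
modulo the prolongation of the equations of order $\le n$, by an idempotent.}
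\medskip

It remains to dispose of these idempotents. Away from $S$ this is a problem in
difference algebra, treated in Section~\ref{sec:difference}. At a prime
$p\in S$ it is solved by the fact that a $\delta$-ring has no connected
component on which $p$ is nilpotent.

\section{Hopf algebras with Frobenius lifts}\label{sec:lifts}

In this section we fix the terminology and choose a presentation which is
compatible with translations. All algebras are commutative.

Throughout, $R$ is a principal ideal domain of characteristic zero whose
non-zero prime ideals are generated by prime numbers. Its field of fractions
is $K=R\otimes\Q$, and an $R$-module is flat if and only if it is torsion
free. We fix a set $S$ of prime numbers, finite except in
Theorem~\ref{thm:sharp}, and commuting automorphisms $\varphi_p$ of $R$, for
$p\in S$, such that $\varphi_p(r)\equiv r^p$ modulo $pR$. One may take $R=\Z$
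with any $S$, or $R=W(k)$ with $k$ perfect of characteristic $p$ and
$S=\{p\}$.

\begin{definition}
A \emph{flat $\delta$-algebra} is a flat $R$-algebra $A$ with commuting ring
endomorphisms $\varphi_p$, $p\in S$, which extend those of $R$ and satisfy
$\varphi_p(a)\equiv a^p$ modulo $pA$. We put
$\delta_p(a)=(\varphi_p(a)-a^p)/p$. A \emph{$\delta$-ideal} is an ideal stable
under all $\delta_p$, and a \emph{$\delta$-algebra} is the quotient of a flat
one by a $\delta$-ideal. A \emph{flat Hopf $\delta$-algebra} is a flat
$\delta$-algebra with a Hopf algebra structure whose structure maps commute
with the $\varphi_p$.
\end{definition}

We will constantly use the identities
\begin{equation}\label{eq:delta}
\begin{aligned}
\delta_p(a+b)&=\delta_p(a)+\delta_p(b)
  -\sum_{0<i<p}\frac1p\binom pi a^ib^{p-i},\\
\delta_p(ab)&=\varphi_p(a)\,\delta_p(b)+b^p\,\delta_p(a).
\end{aligned}
\end{equation}
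They show that the $\delta_p$ descend to the quotient by a $\delta$-ideal.
A $\delta$-algebra, or a $\delta$-ideal, is \emph{finitely generated} if it is
generated by a finite set under the usual operations and the $\delta_p$.

Let $\M$ be the monoid of positive integers with all prime factors in $S$. For
$m\in\M$ write $|m|$ for the number of prime factors, counted with
multiplicity, and $\varphi_m$ for the corresponding composite of the
$\varphi_p$. The free $\delta$-algebra on $x_1,\dots,x_r$ is the polynomial
ring
\[
P=R[x_{i,m}\mid 1\le i\le r,\ m\in\M],\qquad x_{i,1}=x_i,
\]
with the Frobenius lifts determined by
\begin{equation}\label{eq:ghost}
\varphi_m(x_i)=\sum_{d\mid m}d\,x_{i,d}^{m/d}.
\end{equation}
This is the standard description by Witt coordinates, see \cite{Joyal} and
\cite{Borger}. Let $P_n$ be the subalgebra generated by the $x_{i,m}$ with
$|m|\le n$.

\begin{lemma}\label{lem:filtration}
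We have $\delta_p(P_n)\subset P_{n+1}$, and $P_{n+1}$ is generated as an
algebra by $P_n$ and the $\delta_p(P_n)$, $p\in S$.
\end{lemma}

\begin{proof}
The system \eqref{eq:ghost} is triangular, so $P_n$ is the intersection of $P$
with $K[\varphi_m(x_i)\mid |m|\le n]$. This gives the first claim. If $|m|=n$,
it also shows that $\delta_p(x_{i,m})-x_{i,pm}$ lies in $P_n$, which gives the
second.
\end{proof}

From now on, and until the proof of Theorem~\ref{thm:basis} is complete, $H$
is a finitely generated flat Hopf $\delta$-algebra, with coproduct $\Delta$
and counit $\varepsilon$.

Every finite subset of a comodule over a flat coalgebra lies in a subcomodule
which is finitely generated over $R$ \cite[1.5]{Serre}. Apply this to a set of
generators of $H$. The matrix coefficients of the resulting finite free
comodule and the inverse of their determinant generate a Hopf subalgebra
$H_0$ of finite type, which generates $H$ as a $\delta$-algebra. Apply it once
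more, inside $H_0$, to $1$ and a set of algebra generators of $H_0$. We find
algebra generators $x_1,\dots,x_r$ of $H_0$, linearly independent over $R$,
such that
\begin{equation}\label{eq:coaction}
\varepsilon(x_i)=0,\qquad
\Delta(x_i)=1\otimes x_i+\sum_j x_j\otimes c_{ji},\qquad c_{ji}\in H_0 .
\end{equation}
They define a surjection $\pi\colon P\to H$. We set
\[
I=\ker\pi,\qquad I_n=I\cap P_n,\qquad H_n=\pi(P_n)=P_n/I_n .
\]
The \emph{prolongation} of $I_n$ is the ideal $I'_{n+1}\subset I_{n+1}$ of
$P_{n+1}$ generated by $I_n$ and the $\delta_p(I_n)$, $p\in S$.

\begin{lemma}\label{lem:coaction}
Each $H_n$ is a flat Hopf algebra of finite type, and its coproduct lifts to a
coaction of algebras $\rho\colon P_n\to P_n\otimes H_n$. The ideals
$I_{n+1}$ and $I'_{n+1}$ are subcomodules of $P_{n+1}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:filtration}, $H_{n+1}$ is generated by $H_n$ and the
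$\delta_p(H_n)$. By \eqref{eq:delta}, the operator $\delta_p$ of $H\otimes H$
takes $H_n\otimes H_n$ into $H_{n+1}\otimes H_{n+1}$. As $\Delta$ and the
antipode commute with $\delta_p$, induction shows that $H_n$ is a Hopf
subalgebra. It is torsion free, hence flat.

Formula \eqref{eq:coaction} defines a map of $\delta$-algebras
$\rho\colon P\to P\otimes H$. It is a coaction and lifts $\Delta$, because
both facts can be checked on the $x_i$. The same induction gives
$\rho(P_n)\subset P_n\otimes H_n$, and then
$\rho(I_n)\subset I_n\otimes H_n$ by flatness. Finally, let $f\in I_n$ and
write $\rho(f)=\sum f_j\otimes h_j$ with $f_j\in I_n$ and $h_j\in H_n$. By
\eqref{eq:delta}, the element $\rho(\delta_pf)=\delta_p(\rho f)$ lies in the
ideal of $P_{n+1}\otimes H_{n+1}$ generated by the $f_j\otimes1$ and the
$\delta_pf_j\otimes1$.
\end{proof}

\section{Andr\'e--Quillen homology at the identity}\label{sec:AQ}

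Let $\fa_n\subset P_n$ be the ideal generated by the variables. It is the
preimage of the augmentation ideal $H_n^+$. Put $E_n=\fa_n/\fa_n^2$, a free
$R$-module on the $x_{i,m}$ with $|m|\le n$. The module of indecomposable
elements $QH_n=H_n^+/(H_n^+)^2$ sits in an exact sequence
\begin{equation}\label{eq:AQ}
0\to H_1^Q(H_n)\to I_n/\fa_nI_n\to E_n\to QH_n\to0 ,
\end{equation}
where $H_1^Q(H_n)$ is the first Andr\'e--Quillen homology group of $H_n$ over
$R$ with coefficients in $R$. For our purposes \eqref{eq:AQ} can be taken as
its definition. This group consists of the minimal equations which have no
linear part.

\begin{proposition}\label{prop:H1}
We have $H_1^Q(H_n)=0$. In other words, $I_n\cap\fa_n^2=\fa_nI_n$.
\end{proposition}

\begin{proof}
A group scheme of finite type over a field is a local complete intersection
\cite[VII$_{\rm B}$, 5.5.1]{SGA3}. Since $H_n$ is flat and of finite
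presentation, it is a syntomic $R$-algebra, and therefore $I_n/I_n^2$ is a
finitely generated projective $H_n$-module
\cite[Algebra, Syntomic morphisms]{Stacks}. Hence
$I_n/\fa_nI_n=I_n/I_n^2\otimes_{H_n}R$ is torsion free, and so is its
submodule $H_1^Q(H_n)$.

On the other hand, $H_n\otimes K$ is smooth by Cartier's theorem
\cite[11.4]{Waterhouse}. Its conormal sequence is split exact, so that
$H_1^Q(H_n)\otimes K=0$.
\end{proof}

We now bring in the operators. By \eqref{eq:ghost} we have
$\varphi_m(x_i)\equiv m\,x_{i,m}$ modulo decomposable elements. It follows
that $\delta_p$ induces the additive map
\[
F_p\colon E_n\to E_{n+1},\qquad F_p(a\,x_{i,m})=\varphi_p(a)\,x_{i,pm}
\quad(a\in R).
\]
Let $L_n\subset E_n$ be the image of $I_n$. Then $L_n\subset L_{n+1}$ and
$F_p(L_n)\subset L_{n+1}$.

\begin{lemma}\label{lem:rees}
There is an integer $n_0$ such that
$L_{n+1}=L_n+\sum_{p\in S}R\,F_p(L_n)$ for all $n\ge n_0$.
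\end{lemma}

\begin{proof}
Consider the graded skew polynomial ring $R[t][Y_p\mid p\in S]$, in which the
variables commute and have degree one, $t$ is central, and
$Y_pa=\varphi_p(a)Y_p$ for $a\in R$. As $S$ is finite and the $\varphi_p$ are
automorphisms, this ring is left Noetherian \cite[1.2.9]{MR}. It acts on
$\bigoplus_nE_n$, with $t$ acting by the inclusions and $Y_p$ by $F_p$, and
this module is generated by $x_1,\dots,x_r\in E_0$. The graded submodule
$\bigoplus_nL_n$ is thus finitely generated. Take $n_0$ to be a bound for the
degrees of its generators.
\end{proof}

\begin{proposition}\label{prop:idempotent}
For $n\ge n_0$, the ideal $I_{n+1}/I'_{n+1}$ of $P_{n+1}/I'_{n+1}$ is
generated by an idempotent.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rees}, the ideals $I_{n+1}$ and $I'_{n+1}$ have the same
image in $E_{n+1}$. Proposition~\ref{prop:H1} turns this into the equality
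\[
I_{n+1}=I'_{n+1}+\fa_{n+1}I_{n+1}.
\]
Consider the $H_{n+1}$-module $T=I_{n+1}/(I'_{n+1}+I_{n+1}^2)$. The equality
says that $T=H_{n+1}^+T$. By Lemma~\ref{lem:coaction}, $T$ is a Hopf module,
that is, a quasi-coherent sheaf on the group scheme $\Spec H_{n+1}$ which is
equivariant under translations. Such a sheaf is the pull-back of its
restriction to the identity section, so
$T\cong H_{n+1}\otimes_R(T/H_{n+1}^+T)=0$.

The ideal $I_{n+1}/I'_{n+1}$ is therefore equal to its square. It is finitely
generated, so it is generated by an idempotent.
\end{proof}

\begin{example}\label{ex:divided}
Let $R=\Z_{(p)}$ and $S=\{p\}$. Let $D$ be the divided power algebra on a
primitive element $z$, with basis $\gamma_m=z^m/m!$. Since
$\gamma_m^p\in pD$ for $m>0$, setting $\varphi_p(\gamma_m)=0$ for $m>0$ makes
$D$ a flat Hopf $\delta$-algebra. The element
$\delta_p(\gamma_{p^i})=-\gamma_{p^i}^p/p$ is a unit multiple of
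$\gamma_{p^{i+1}}$, so $D$ is generated by $z$ as a $\delta$-algebra. It is
not finitely generated as a difference algebra.

The algebra $D/pD$ has infinitely many minimal relations
$\gamma_{p^i}^p=0$, none of which has a linear part. Over $R$ they acquire the
linear parts $p\,\gamma_{p^{i+1}}$, up to units, and these are generated by
the first one under $F_p$. This is the effect of Proposition~\ref{prop:H1}.
\end{example}

\section{Away from the Frobenius primes}\label{sec:difference}

Let $R'$ denote either the ring $R[1/p\mid p\in S]$, or the field $R/\ell R$
for a prime $\ell\notin S$ which is not a unit in $R$. By \eqref{eq:ghost},
$\overline P=P\otimes R'$ is the polynomial ring on the elements
$y_{i,m}=\varphi_m(x_i)$. Write $\overline H=H\otimes R'$ and let
$\overline I$ be the kernel of $\overline P\to\overline H$.

Over a field, the next statement is the basis theorem of Wibmer
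\cite{Wibmer} and McGrath \cite{McGrath}. We need it over a dense open subset
of $\Spec R$, so we give a proof. The comparison of successive kernels is the
one used in \cite{KS} and \cite{Wibmer}.

\begin{proposition}\label{prop:difference}
There are a finite subset $\Sigma\subset\overline I$ and an integer $N\ge1$,
with $N=1$ if $R'$ is a field, such that the ideal $\overline I[1/N]$ is
generated by the $\varphi_b(f)$, with $b\in\M$ and $f\in\Sigma$.
\end{proposition}

\begin{proof}
For $m\in\M$ let $\overline P_{\le m}$ be the subalgebra generated by the
$y_{i,d}$ with $d\le m$, for the usual order of the integers. Let
$\overline I_{\le m}=\overline I\cap\overline P_{\le m}$, and let
$\overline H_{\le m}$ be the image of $\overline P_{\le m}$. The latter is
generated by the images of the $\varphi_d(H_0)$ with $d\le m$, so it is the
coordinate ring of a flat group scheme $G_{\le m}$ of finite type. We use the
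subscript $<m$ in the same way, $G_{<1}$ being trivial.

The kernel of $G_{\le m}\to G_{<m}$ is defined in $R'[y_{1,m},\dots,y_{r,m}]$
by the ideal obtained from $\overline I_{\le m}$ by setting all the other
variables to zero. This ideal is $\varphi_m(\fc_m)$ for a unique ideal
$\fc_m$ of $R'[x_1,\dots,x_r]$. Applying $\varphi_b$ to the elements of
$\overline I_{\le m}$ shows that $\fc_m\subset\fc_{mb}$.

Let $\Omega$ be the set of those $a\in\M$ such that $\fc_d\ne\fc_a$ for every
proper divisor $d$ of $a$. If $\Omega$ were infinite, Dickson's lemma would
provide an infinite sequence in $\Omega$, strictly increasing for
divisibility. The corresponding ideals would form a strictly increasing chain
in a Noetherian ring. So $\Omega$ is finite, and every $m\in\M$ can be written
$m=ab$ with $a\in\Omega$ and $\fc_m=\fc_a$.

A Hopf algebra over a field is faithfully flat over any Hopf subalgebra
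\cite[14.1]{Waterhouse}. By spreading out \cite[11.2.6]{EGA}, we can choose
$N$ so that $G_{\le a}\to G_{<a}$ is flat over $R'[1/N]$ for all $a\in\Omega$.
Given $m=ab$ as above, form the fibre product of group schemes
\[
G'=G_{<m}\times_{\varphi_b^*G_{<a}}\varphi_b^*G_{\le a}.
\]
Its coordinate ring is
$\overline P_{\le m}/(\overline I_{<m},\varphi_b(\overline I_{\le a}))$, and
it contains $G_{\le m}$ as a closed subgroup. Since $\fc_m=\fc_a$, the two
groups have the same kernel over $G_{<m}$. Over the field of fractions of $R'$
the map $G_{\le m}\to G_{<m}$ is faithfully flat, so the two groups coincide
there. But $G'$ is flat over $R'[1/N]$, and hence they coincide over
$R'[1/N]$.

After inverting $N$, the ideal $\overline I_{\le m}$ is thus generated by
$\overline I_{<m}$ and $\varphi_b(\overline I_{\le a})$. By induction on $m$,
we may take for $\Sigma$ the union of finite generating sets of the
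$\overline I_{\le a}$, $a\in\Omega$.
\end{proof}

\section{The basis theorem}\label{sec:basis}

The primes in $S$ are handled by a variant of the well-known fact that $p$ is
never nilpotent in a non-zero $\delta$-ring, see \cite[Section~2]{BS}.

\begin{lemma}\label{lem:torsion}
Let $e$ be an idempotent in a $\delta$-algebra. If $p^ke=0$ for some $p\in S$
and $k\ge 0$, then $e=0$.
\end{lemma}

\begin{proof}
Suppose $k\ge1$. By \eqref{eq:delta},
\[
0=\delta_p(p^ke)=p^k\delta_p(e)+(p^{k-1}-p^{kp-1})\,e .
\]
Multiply by $e$. As $kp-1\ge k$, we get $p^{k-1}e=0$, and we conclude by
induction.
\end{proof}

\begin{theorem}\label{thm:basis}
Let $H$ be a flat Hopf $\delta$-algebra and let $B\to H$ be a surjection from
a finitely generated $\delta$-algebra. Then its kernel is finitely generated
as a $\delta$-ideal.
\end{theorem}

\begin{proof}
We start with the surjection $\pi\colon P\to H$ of Section~\ref{sec:lifts}.
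Apply Proposition~\ref{prop:difference} to $R[1/p\mid p\in S]$, and enlarge
the integer $N$ it provides so that it is divisible by all $p\in S$. Apply it
next to $R/\ell R$, for each of the finitely many primes $\ell\notin S$ which
divide $N$ and are not units. Altogether only finitely many equations occur.
A $\delta$-ideal is stable under the $\varphi_b$. Hence there is $n_1\ge n_0$
such that the $\delta$-ideal $\fb\subset I$ generated by $I_{n_1}$ satisfies
\begin{equation}\label{eq:fibres}
\fb[1/N]=I[1/N],\qquad I\subset\fb+\ell P
\quad\text{for all primes }\ell\mid N,\ \ell\notin S .
\end{equation}
Since $P_{n_1}$ is Noetherian, $\fb$ is a finitely generated $\delta$-ideal.
We prove that $I_n\subset\fb$ for all $n\ge n_1$ by induction.

Assume $I_n\subset\fb$. Then $I'_{n+1}\subset\fb$, so by
Proposition~\ref{prop:idempotent} the image of $I_{n+1}$ in the
$\delta$-algebra $A=P/\fb$ generates an ideal of the form $eA$, with $e$
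idempotent. By \eqref{eq:fibres} a power of $N$ kills $e$. The Chinese
remainder theorem writes $e$ as a sum of idempotents $e_\ell\in\Z e$, indexed
by the primes $\ell\mid N$, with $e_\ell$ killed by a power of $\ell$. If
$\ell\in S$, then $e_\ell=0$ by Lemma~\ref{lem:torsion}. If $\ell\notin S$,
then $e_\ell\in\ell A$ by \eqref{eq:fibres}, so that
$e_\ell\in\ell^ke_\ell A$ for all $k$, and again $e_\ell=0$. Thus $e=0$ and
$I_{n+1}\subset\fb$. This proves $I=\fb$.

Let now $B\to H$ be arbitrary, and let $b_1,\dots,b_s$ generate $B$. Lift
$\pi$ to a map of $\delta$-algebras $u\colon P\to B$, and choose $f_j\in P$
with the same image in $H$ as $b_j$. Consider the $\delta$-ideal of $B$
generated by the $b_j-u(f_j)$ and by the images under $u$ of a finite set of
generators of the $\delta$-ideal $I$. It lies in the kernel of $B\to H$.
Modulo this ideal, $u$ is surjective and vanishes on $I$, so it is the whole
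kernel.
\end{proof}

We come back to the question with which we began.

\begin{corollary}\label{cor:points}
Let $\Gamma$ be any subgroup of $\GL_d(R)$. The polynomials in the matrix
entries, the inverse of the determinant and their iterated images under the
$\delta_p$ which vanish on $\Gamma$ form a finitely generated $\delta$-ideal.
\end{corollary}

\begin{proof}
The functions $\Gamma\to R$ form a flat $\delta$-algebra. Let $H$ be the
$\delta$-subalgebra generated by the matrix entries and the inverse of the
determinant. The map from $H\otimes H$ to the functions on
$\Gamma\times\Gamma$ is injective, since $H\otimes H$ is torsion free and the
claim holds over $K$. Composition with the product of $\Gamma$ commutes with
the $\delta_p$ and sends the generators into $H\otimes H$. The inverse is
dealt with in the same way. So $H$ is a flat Hopf $\delta$-algebra and
Theorem~\ref{thm:basis} applies.
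\end{proof}

The \emph{arithmetic jet algebra} of an affine $R$-scheme is the free
$\delta$-algebra on its coordinate ring. For schemes which are not smooth it
is a complicated object, already for finite flat group schemes
\cite{Buiumjets}.

\begin{corollary}\label{cor:jets}
Let $G$ be a flat affine group scheme of finite type over $R$. The torsion
elements of its arithmetic jet algebra $B$ form a finitely generated
$\delta$-ideal.
\end{corollary}

\begin{proof}
The algebra $B\otimes K$ is the coordinate ring of
$\prod_{m\in\M}\varphi_m^*G_K$. The image of $B$ in it is the
$\delta$-subalgebra generated by $R[G]$. As in Lemma~\ref{lem:coaction}, this
is a flat Hopf $\delta$-algebra, and it is the quotient of $B$ by its torsion.
\end{proof}

\begin{corollary}\label{cor:chevalley}
Let $H$ be a finitely generated flat Hopf $\delta$-algebra. Let $J$ be a Hopf
$\delta$-ideal which defines a flat normal subgroup of $\Spec H$. Then there
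is a representation $\Spec H\to\GL_d$ such that $J$ is generated, as a
$\delta$-ideal, by the entries of the matrix $g-1$, where $g\in\GL_d(H)$ is
the matrix of the representation.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:basis}, the $\delta$-ideal $J$ is generated by
$J_n=J\cap H_n$ for some $n$. The ideal $J_n\otimes K$ defines a normal
subgroup of $\Spec(H_n\otimes K)$. Let $C\subset H_n$ be the intersection of
$H_n$ with the coordinate ring of the quotient group. It is a Hopf subalgebra
and $H_n/C$ is torsion free. By a theorem of Duong and Hai \cite{DH}, these
two conditions imply that $H_n$ is faithfully flat over $C$. The ideals
$C^+H_n$ and $J_n$ thus both have flat quotients. They agree over $K$, so they
are equal. Choose finitely many elements of $C^+$ generating $J_n$, and a
finite free subcomodule of $C$ containing them. This comodule is the required
representation.
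\end{proof}

We finish by showing that the hypotheses are needed.

\begin{theorem}\label{thm:sharp}
There is a flat Hopf $\delta$-algebra on one generator over $\Z_{(p)}$ with a
strictly increasing infinite chain of Hopf $\delta$-ideals. If $S$ is
infinite, there is a flat Hopf $\delta$-algebra on one generator over $\Z$
which is not finitely presented.
\end{theorem}

\begin{proof}
Let $D$ be as in Example~\ref{ex:divided}. For $j\ge1$ let $J_j$ be the ideal
generated by $p^2D^+$ and by the $p\gamma_m$ with $0<m<p^j$. It is a Hopf
ideal, because $\Delta(\gamma_m)=\sum_a\gamma_a\otimes\gamma_{m-a}$. Any of
its elements can be written $pb$ with $b\in D^+$. As $\varphi_p(b)=0$, we have
\[
\delta_p(pb)=-p^{p-1}b^p=p^p\,\delta_p(b)\in p^2D^+ ,
\]
so $J_j$ is a $\delta$-ideal. For $0<m<p^j$ the product
$\gamma_m\gamma_{p^j-m}=\binom{p^j}{m}\gamma_{p^j}$ is divisible by $p$.
Hence $p\gamma_{p^j}$ lies in $J_{j+1}$ but not in $J_j$. In particular the
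union $pD^+$ of the chain is a Hopf $\delta$-ideal which is not finitely
generated.

Let now $S$ be infinite. Equip $\Q[z]$, where $z$ is primitive, with the
endomorphisms given by $\varphi_p(z)=0$ for all $p\in S$. The
$\delta$-subalgebra $H$ generated by $z$ over $\Z$ is a flat Hopf
$\delta$-algebra. Let $P$ be free on one generator $x$ and let
$u\colon P\to H$ send $x$ to $z$. Any finite subset of $\ker u$ involves only
the $\varphi_m(x)$ with $m$ prime to some $q\in S$. Change the structure of
$\Q[z]$ by making $\varphi_q$ the identity. The resulting map of
$\delta$-algebras $u'\colon P\to\Q[z]$ still vanishes on the given finite set.
It does not vanish on $\varphi_q(x)\in\ker u$, so this set does not generate
$\ker u$.
\end{proof}

\begin{remark}
The Hopf structure is needed as well. For $S=\{p\}$, let $P$ be free on $x$
and consider the ideal of $P\otimes\Q$ generated by the
$\varphi_p^i(x)\varphi_p^j(x)$ with $i\ne j$. It is not finitely generated as
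a difference ideal, since the $\varphi_p$-translates of finitely many of these
monomials only involve bounded values of $|i-j|$. Its intersection with $P$ is
a $\delta$-ideal with flat and reduced quotient, which is not finitely
generated.
\end{remark}

\begin{remark}
Our results concern $\delta$-polynomials. We make no claim about the
$p$-adically completed jet algebras of \cite{Buium}. We have not decided
either whether Hopf $\delta$-subalgebras of a finitely generated flat Hopf
$\delta$-algebra are finitely generated. The analogous statement holds for
difference Hopf algebras \cite{Wibmer} and for unstable Hopf algebras
\cite{CCS}.
\end{remark}

\end{document}
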